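\documentclass[aps,pre,twocolumn,amsmath,amssymb]{revtex4-1}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Sharp Gardner Transitions and Ultrametric Landscape in Partially Pinned Hard Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct planar packings of hard disks, some of them pinned, whose landscape can be determined exactly. For any $n\geq1$ and $q\geq2$, we prove that the glass basin of such a packing undergoes $n$ successive transitions upon compression. After the $k$th one, equilibrium is shared equally by $q^k$ pure states that differ by the displacement of a finite fraction of the disks. Distances between clones are ultrametric up to an arbitrarily small error at every stage, and exactly ultrametric after the last. These results hold in the thermodynamic limit and below jamming. The hierarchy also exists when domain walls have a finite tension, and its sub-basins survive weak random polydispersity. Two dimensions therefore neither force the Gardner transition to be avoided, nor confine the hierarchy to small samples. The radii in our packings are designed, and the states are not marginal.
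\end{abstract}

\maketitle

\section{Introduction}

In mean-field spin glasses, a glass state can break up at low temperature into a hierarchy of states~\cite{gks,gardner}. The same phenomenon, the Gardner transition, occurs when a hard sphere glass is compressed in infinite dimensions~\cite{ckpuz,rainone}. The states born at the transition are ultrametric: among any three of them, the two largest distances are equal. How much of this survives in physical dimensions remains unsettled~\cite{urbani,yaida,bcjpsz}. In several systems the apparent signatures of the transition come instead from localised defects~\cite{scalliet,hicks}.

Hard disks are the most demanding test. Liao and Berthier~\cite{liao} simulated polydisperse hard disk glasses, and observed that the basin of a sample of $1024$ disks splits into nested sub-basins under compression. The correlation length stayed near $30$ diameters, and the hierarchy was no longer visible with $16384$ disks. They concluded that the transition is avoided, and regarded a sharp transition as excluded in $d=2$.

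Later simulations found increasingly ultrametric sets of minima and barriers in jammed packings~\cite{dennis,artiaco,barriers}, and Gardner phenomenology in weakly polydisperse crystals~\cite{crystal} and driven disks~\cite{galliano}. On the analytical side, Parisi hierarchies were recently obtained for a short-range spin glass in the limit of infinitely many spin components, with the continuous hierarchy unstable to fluctuations for $d\leq2$~\cite{vijay}. We know of no finite dimensional system of hard particles for which an ultrametric organisation of equilibrium states has been proved. Two questions are thus open. Can the hierarchy of a hard disk glass persist in the thermodynamic limit? Can it appear through sharp transitions?

We answer both positively, using a family of packings close to the classical binary square crystal of size ratio $\sqrt2-1$~\cite{likos}. Some of the disks are pinned, as is common in the study of glasses~\cite{cammarota}, so that the basin is well defined at any system size. Several ingredients have precedents. Particles in double wells form the arrows of colloidal ice~\cite{libal}, some hard-core mixtures map exactly onto spin models~\cite{frenkel}, and sliding pieces can enforce logical constraints~\cite{hearn}. Our labelling of states by residues is borrowed from Toeplitz sequences, whose ultrametric overlaps as ground states of spin chains were found in Refs.~\cite{vehm,vedg}. A cascade of ordering transitions in a tiling model was studied in Ref.~\cite{socolar}.

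We find that excluded volume alone produces a hierarchy of any prescribed depth, and we obtain the weights of the states and their mutual distances. Throughout, ``Gardner transition'' has a static meaning: the basin breaks into macroscopically distinct states, so that the distribution of distances between clones acquires several peaks and their susceptibility becomes extensive. We do not obtain the marginal stability or the continuous hierarchy of the mean-field phase. Nor do we decide the fate of the unpinned glasses of Ref.~\cite{liao}.

The plan is the following. Section~\ref{model} defines the packings and the observables. Section~\ref{sharp} states the main result and maps the disks onto a vertex model. Section~\ref{basin} analyses the sub-basins and their weights, and Sec.~\ref{ultra} their ultrametric organisation. Random polydispersity is treated in Sec.~\ref{random}, and Sec.~\ref{conclusion} concludes.

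\section{Details of the model}
\label{model}

\subsection{Packing and compression protocol}

We use a square lattice of unit spacing with periodic boundary conditions, and a small parameter $\eta>0$. A \emph{pin} is fixed at the centre of each plaquette. A mobile \emph{large disk} sits near each vertex $v$. A mobile \emph{small disk} sits near the midpoint of each edge $e$ belonging to certain rows and columns, which we call \emph{wires}. The radii are
\begin{equation}
\begin{aligned}
R&=1/(2\sqrt2)+\eta/2 &&\text{(pins)},\\
R_v&=1/\sqrt2-R-\rho_v\eta &&\text{(large disks)},\\
R_e&=1/2-R+\mu_e\eta^2 &&\text{(small disks)}.
\end{aligned}
\end{equation}
The only interaction is the hard core. To compress the system we multiply all radii by
\begin{equation}
\lambda=1+2s\eta^2,\qquad -5\leq s\leq5 .
\end{equation}

We fix integers $n\geq1$, $q\geq2$, $M\geq1$, and thresholds $4.5<s_1\leq\dots\leq s_n<5$. Each wire has a \emph{level} $l\in\{1,\dots,n\}$. An edge is \emph{ordinary} ($o$) if $\mu_e=0$ and \emph{strong} ($S$) if $\mu_e=4$. Vertices on wires are of four kinds:
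\begin{equation}
\begin{aligned}
&\text{junction }\mathsf J\text{ and tight }\mathsf T: &&\rho=1,\\
&\text{loose }\mathsf L: &&\rho=1.1,\\
&\text{gate }\mathsf G\text{ of level }l: &&\rho=\sqrt{s_l}-1 .
\end{aligned}
\end{equation}
The remaining vertices have $\rho=1$.

Junctions are the crossings of wires. Read rightwards or upwards, the \emph{segment} between two consecutive junctions is
\begin{equation}
\mathsf J\overset{*}{-}\mathsf T\overset{o}{-}
\bigl(\mathsf G\overset{o}{-}\mathsf T\overset{S}{-}\mathsf L\overset{o}{-}\bigr)^{M}
\mathsf G\overset{o}{-}\mathsf T\overset{*}{-}\mathsf J .
\label{segment}
\end{equation}
It has $\ell=3M+4$ edges. The end edges, marked $*$, are specified below.

The glass is prepared at $s_g=-6$ with every disk at its lattice position. Its \emph{basin} is the connected component of this configuration in the space of non-overlapping positions. At $s>s_g$ we consider the uniform measure on the configurations of the basin that remain admissible. This is the usual restricted equilibrium~\cite{rainone}, with no tether or cell constraint. Appendix~\ref{cages} shows that these are exactly the admissible configurations in which all displacements are $O(\eta)$.

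\subsection{Labels and junctions}

Let $\mathcal T$ be the rooted tree whose nodes of level $l\leq n$ are the residues modulo $q^l$. The parent of a node is its reduction modulo $q^{l-1}$, and $|\alpha|$ denotes the level of the node $\alpha$.

Rows and columns are both grouped into blocks $t=0,\dots,B-1$, where $B$ is a multiple of $2q^n$. The wire of level $l$ in block $t$ has coordinate $\ell(nt+l-1)$, and its \emph{label} is the node $t \bmod q^l$. There are $N_J=(nB)^2$ junctions and $N=N_J\,\ell(\ell+2)$ mobile disks. A given label of level $l$ is carried by $2N_Jq^{-l}/n$ segments. The thermodynamic limit is $B\to\infty$ at fixed $\eta$ and $M$.

Consider the junction of a row in block $t$ with a column in block $t'$. Its four edges are ordinary, with the following exceptions.
\begin{itemize}
\item[(A)] The left and upper edges are strong if the column label is the parent of the row label, or if the labels are equal, of level $l$, and $(t-t')/q^l$ is even.
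\item[(B)] The right and lower edges are strong if the labels are equal, of level $l$, and $(t-t')/q^l$ is odd.
\item[(C)] The left and lower edges are strong if the labels are distinct siblings.
\end{itemize}
These rules involve the blocks only through $t-t'$. Translation by $(n\ell,n\ell)$ is therefore a symmetry of the sample. It adds one to every label, and permutes the nodes of each level cyclically.

About half of the disks are pinned, but this fraction can be made arbitrarily small. Only the pins bordering the wires matter. Each square they enclose can be refilled with a fixed assembly of free disks of radii $r\geq0.2$, provided it fits at $s=5$. Such a disk cannot pass between two pins. Its centre stays at a distance at least $\frac12+[(r+R)^2-\frac14]^{1/2}>r+R$ from the axis of a wire, so for small $\eta$ it never touches a wire disk. These spectators reduce the pinned fraction to $O(1/M)$, and only change all distances below by a common affine transformation. We do not consider them further.

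\subsection{Physical observables}

Clones $a,b,\dots$ are independent samples of the restricted equilibrium. As in Ref.~\cite{liao}, we study their distances and the associated susceptibility,
\begin{equation}
\Delta_{ab}=\frac1N\sum_i|\mathbf R_i^a-\mathbf R_i^b|^2,\qquad
\chi_{AB}=N\,\mathrm{Var}(\Delta_{ab}).
\end{equation}
The pins suppress Mermin--Wagner fluctuations, so cage-relative coordinates are not needed.

We fix a small $\delta>0$ and define the density windows $I_0=[-5,s_1-\delta]$, $I_k=[s_k+\delta,s_{k+1}-\delta]$ for $0<k<n$, and $I_n=[s_n+\delta,5]$. Unless stated otherwise, constants may depend on $n$, $q$, the thresholds and $\delta$, but not on $\eta$, $M$ or $N$.

\section{Sharp transitions in two dimensions}
\label{sharp}

\subsection{Main result}

\begin{theorem}
\label{main}
Let $\eta$ be small enough and $M$ large enough. For $s\in I_k$ and $N\to\infty$, the following holds.

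(i) The basin is a disjoint union of sub-basins $\Omega_\alpha$, one for each node with $|\alpha|\leq k$. Any two differ in the direction of displacement of at least a fraction $q^{-k}/n$ of the small disks. Upon compression to $I_{k+1}$, a sub-basin of level $k$ splits into those of the same node and of its $q$ children.

(ii) Correlations decay exponentially within each sub-basin. The $q^k$ sub-basins of level $k$ have equal weights, and the total weight of the others is exponentially small in $N$.

(iii) For clones in sub-basins $\alpha,\beta$ of level $k$, $\Delta_{ab}$ has variance $O(1/N)$ and converges to a number $\Delta_{\alpha\beta}$. The value $\Delta_{\alpha\alpha}=\Delta$ is the same for all $\alpha$. If the paths from the root to $\alpha$ and $\beta$ first differ at level $j$, then
\begin{equation}
\Delta_{\alpha\beta}-\Delta=\frac{4M\eta^2}{n\ell(\ell+2)}
\Bigl[\sum_{l=j}^{k}d_l\,q^{-l}+O(1/M)\Bigr],
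\label{dist}
\end{equation}
where $d_l>50$ depends only on $l$, $s$ and $\eta$.

(iv) For $k=n$, $\Delta_{\alpha\beta}=\Delta_j$ depends only on $j$, and $\Delta_1>\dots>\Delta_n>\Delta$. The limiting distances are exactly ultrametric, with distribution
\begin{equation}
P=\sum_{j=1}^n\frac{q-1}{q^{j}}\,\delta_{\Delta_j}+\frac1{q^{n}}\,\delta_{\Delta}.
\label{pdelta}
\end{equation}
\end{theorem}

In $I_0$ the glass is simple: the distribution of distances has one peak and $\chi_{AB}$ is bounded. In $I_k$ it has $k+1$ separated groups of peaks, and $\chi_{AB}$ is proportional to $N$. When the thresholds are distinct, the number of equilibrium states changes from $q^{k-1}$ to $q^k$ within $\delta$ of $s_k$. None of these $n$ transitions is a crossover.

\subsection{Exact mapping to a vertex model}

Let $\mathbf d_e$ be the unit vector from the midpoint of $e$ to one of its endpoints $v$. Write the displacement of the small disk as $\eta y$ along $\mathbf d_e$ and $\eta^2x$ across it, and that of the large disk as $\eta\mathbf u$. By Appendix~\ref{cages}, $x$, $y$ and $\mathbf u$ are bounded. Only three types of pairs can touch. Expanding their distances gives
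\begin{align}
|x|&\leq y^2-s-\mu_e+O(\eta), \label{c1}\\
|u_1|+|u_2|&\leq\sqrt2\,\rho_v+O(\eta), \label{c2}\\
\mathbf u\cdot\mathbf d_e&\geq y-1-\rho_v+O(\eta). \label{c3}
\end{align}
These are the small--pin, large--pin and small--large constraints. For instance, in Eq.~(\ref{c1}) the squared distance to the nearer pin is $\frac14+\eta^2(y^2-|x|)+O(\eta^4)$, and the squared contact distance is $\frac14+\eta^2(s+\mu_e)+O(\eta^4)$. In Eq.~(\ref{c3}) the distance is $\frac12+\eta(\mathbf u\cdot\mathbf d_e-y)+O(\eta^2)$, and the contact distance is $\frac12-\eta(1+\rho_v)+O(\eta^2)$.

We draw on each wire edge an arrow pointing to the endpoint towards which its disk is displaced. If the arrow points away from $v$, then $y\leq0$. Since $\sqrt2\rho<1+\rho$ for all our values of $\rho$, Eq.~(\ref{c2}) then implies Eq.~(\ref{c3}) with room to spare. A small disk can thus only touch the large disk to which it points.

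Given the arrows, the disks consequently form independent clusters, each made of a large disk and the small disks pointing to it. The partition function is exactly
\begin{equation}
\Xi=\sum_{\text{arrows}}\ \prod_v W_v(E_v),
\label{vertex}
\end{equation}
where $E_v$ is the set of edges pointing to $v$, and $W_v(E_v)$ is the volume accessible to the cluster.

We divide $W_v(E)$ by $\eta^{2+3|E|}$, which changes $\Xi$ by a constant factor. The exact cluster region lies between two regions obtained by replacing the errors in Eqs.~(\ref{c1})--(\ref{c3}) by $\pm C\eta$. Hence, uniformly in $s$, the weights converge as $\eta\to0$ to
\begin{equation}
w_v(E)=\int d^2u\prod_{e\in E}\int_0^{1+\rho_v+\mathbf u\cdot\mathbf d_e}\!\!2\,(y^2-s-\mu_e)_+\,dy,
\label{weight}
\end{equation}
where $\mathbf u$ runs over $|u_1|+|u_2|\leq\sqrt2\rho_v$. Moreover, if the limiting constraints are incompatible by a finite margin, the exact weight is zero for small $\eta$.

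\subsection{Allowed and forbidden vertices}

For $4.5\leq s\leq5$, Eq.~(\ref{c1}) forces $y\geq m_e=\sqrt{s+\mu_e}$. The two values are
\begin{equation}
m_o\in[2.12,2.24],\qquad m_S\in[2.91,3].
\end{equation}
An incoming arrow then imposes $\mathbf u\cdot\mathbf d_e\geq m_e-1-\rho$. Comparing with Eq.~(\ref{c2}), we find the following.

A vertex with no incoming arrow is allowed. One incoming arrow is allowed if $m<H\equiv1+(1+\sqrt2)\rho$. This always holds, since $H>3.41$.

Two \emph{head-on} arrows require $m+m'<2(1+\rho)$. This fails at every junction, tight vertex and loose vertex, because $m+m'\geq4.24$. At a gate of level $l$ both edges are ordinary, and the head-on pair is allowed if and only if $s<s_l$.

Two perpendicular arrows at a junction require $m+m'<4+\sqrt2$. Since $m_o+m_S\leq5.24$ and $2m_S\geq5.82$, they are forbidden exactly when both edges are strong.

In the windows $I_k$ all these inequalities hold with a finite margin, so they apply to the exact weights. The weights only increase when $s$ decreases. Every vertex listed as allowed therefore has a weight between two positive constants, also for $s<4.5$. In particular, the packing is not jammed anywhere in our range of densities.

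\section{Detailed analysis of the glass basin}
\label{basin}

In this section we take $s\in I_k$, and prove parts (i) and (ii) of Theorem~\ref{main}.

\subsection{Successive splitting into sub-basins}
\label{split}

An arrow is \emph{on} if it points right or up, and \emph{off} otherwise. On a wire of level $l\leq k$ no head-on pair is allowed, so an arrow that is on is followed by another one. As the wire is closed, all its arrows are equal. We call these wires \emph{locked}, and the others \emph{unlocked}.

When two locked wires cross, the prohibition of two strong incoming arrows has a simple meaning. At a junction of type (A), if the row is on then so is the column. At type (B), if the column is on then so is the row. At type (C), they cannot both be on.

Take a row of block $t$ and level $l\leq k$ that is on. By (A), the column of block $t$ and level $l$ is on. By (B), so is every row of level $l$ whose block differs from $t$ by an odd multiple of $q^l$. Repeating this step reaches all rows and columns with the same label. Each column also forces some row with its label. All wires with a given label thus share the same state.

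Rule (A) further shows that the parent of a label that is on is also on, unless it is the root. Rule (C) excludes two siblings. The labels that are on therefore form a path from the root to a single node $\alpha$, with $|\alpha|\leq k$. We define $\Omega_\alpha$ as the corresponding set of configurations.

Each $\Omega_\alpha$ has positive volume. Indeed, on every unlocked segment we may point the arrows away from both junctions and let them meet at a gate. Two different paths differ in at least one label, which is carried by a fraction at least $q^{-k}/n$ of the wires. Finally, a configuration admissible in $I_{k+1}$ is also admissible in $I_k$, with the same arrows, so the sub-basins are nested as stated. This proves (i).

\subsection{Each sub-basin is a pure state}
\label{pure}

Consider an unlocked segment, with arrows $\sigma$ and $\tau$ on its end edges. Summing over its interior gives a product of $2\times2$ vertex matrices,
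\begin{equation}
Q(\sigma,\tau)=(A\,K^M A')_{\sigma\tau},
\end{equation}
where $K$ corresponds to one period of Eq.~(\ref{segment}). Every vertex matrix has positive diagonal entries, since these describe one incoming arrow. The matrix of an unlocked gate has four positive entries. All entries of $K$ therefore lie between two positive constants, and the Perron--Frobenius theorem gives
\begin{equation}
Q(\sigma,\tau)=\Lambda^M f(\sigma)g(\tau)\,[1+O(\theta^M)].
\label{pf}
\end{equation}
Here $\theta<1$, and $f$ and $g$ lie between positive constants.

Let $\omega_J$ denote the arrows on the unlocked edges at junction $J$. Absorbing $f$ and $g$ into the junction weights, the law of these variables in $\Omega_\alpha$ is proportional to
\begin{equation}
\prod_J\nu_J(\omega_J)\prod_{\langle JJ'\rangle}\bigl[1+\epsilon_{JJ'}(\omega_J,\omega_{J'})\bigr],
\label{weak}
\end{equation}
with $\nu_J\geq0$ and $|\epsilon_{JJ'}|\leq C\theta^M$.

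We now use Dobrushin's criterion~\cite{dobrushin,follmer}. Suppose that changing one variable changes the conditional law of a neighbour by at most $c$ in total variation, with $4c<1$. Then local averages have a unique thermodynamic limit, and covariances decay exponentially, uniformly in the volume. Equation~(\ref{weak}) gives $c=O(\theta^M)$ whatever the $\nu_J$, so the criterion holds for large $M$.

Given all the $\omega_J$, distinct segments and junction clusters are independent, and each depends only on the adjacent variables. The same conclusions therefore hold for the positions of the disks. For two independent clones in prescribed sub-basins, $\Delta_{ab}$ is an average of bounded terms with summable covariances. It converges, with variance $O(1/N)$.

\subsection{Weights of the sub-basins}
\label{weights}

For one incoming arrow with $m\geq1+\rho$, the area left to the large disk at given $y$ is $(H-y)^2$. Equation~(\ref{weight}) becomes
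\begin{equation}
\begin{split}
w(m,\rho)&=\int_m^H2(y^2-m^2)(H-y)^2\,dy\\
&=\tfrac1{15}(H-m)^4(H+4m),
\end{split}
\end{equation}
so that
\begin{equation}
\partial_m\partial_H\ln w=\frac4{(H-m)^2}-\frac4{(H+4m)^2}>0 .
\label{super}
\end{equation}

Compare one period of a locked segment in its two states. The gate has the same weight in both, by mirror symmetry. The strong disk pushes the loose vertex when the wire is on, and the tight vertex when it is off. The on state thus gains an entropy $h$ per period, with
\begin{equation}
\lim_{\eta\to0}e^h=\frac{w(m_S,1.1)\,w(m_o,1)}{w(m_S,1)\,w(m_o,1.1)}>1
\label{bias}
\end{equation}
by Eq.~(\ref{super}). Hence $h$ is bounded below by a positive constant for small $\eta$.

The factors $\Lambda^M$ do not depend on $\alpha$. The sum $\sum_\omega\nu_J(\omega)$ is bounded above. It is also bounded below, because the unlocked arrows can all point away from $J$. The volume of $\Omega_\alpha$ therefore satisfies
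\begin{equation}
\ln\Xi_\alpha=F+\frac{2hMN_J}{n}\sum_{l=1}^{|\alpha|}q^{-l}+O(N_J),
\label{free}
\end{equation}
where $F$ is independent of $\alpha$ and the error is uniform in $M$.

For large $M$, nodes of level less than $k$ are exponentially suppressed. The diagonal translation permutes the sub-basins of level $k$ cyclically, so their weights are exactly equal. This proves (ii).

\section{Ultrametric organisation of the states}
\label{ultra}

\subsection{Distances between sub-basins}

For independent clones in $\Omega_\alpha$ and $\Omega_\beta$,
\begin{equation}
\langle\Delta_{ab}\rangle=V_\alpha+V_\beta+\frac1N\sum_i|\langle\mathbf R_i\rangle_\alpha-\langle\mathbf R_i\rangle_\beta|^2,
\label{decomp}
\end{equation}
where $V_\alpha$ is the mean variance of the positions in $\Omega_\alpha$. By translation symmetry $V_\alpha$ is the same for all nodes of level $k$, and its limit is $\Delta/2$.

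We evaluate the last sum piece by piece. Disks outside the wires do not contribute, and each junction contributes $O(\eta^2)$. A locked segment that has the same state in $\alpha$ and $\beta$ contributes only through its ends, again $O(\eta^2)$.

On an unlocked segment, the Perron--Frobenius estimate shows that a disk lying $r$ periods from the nearest end has a mean position within $O(\eta\theta^r)$ of its bulk value, whatever the end arrows. Such a segment also contributes $O(\eta^2)$.

A locked segment of level $l$ with opposite states contributes $\eta^2[Md_l+O(1)]$, where $\eta^2d_l$ is the contribution of one period. The three small disks of a period each move by at least $2\eta\,[m_o-O(\eta)]$, so $d_l>50$.

If the paths first differ at level $j$, the states differ on exactly two labels at each level $l=j,\dots,k$, that is, on $4N_Jq^{-l}/n$ segments. Dividing by $N$ gives Eq.~(\ref{dist}), and proves (iii).

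\subsection{Exact ultrametricity}
\label{exact}

In $I_n$ every arrow is fixed by the leaf $\alpha$, and the measure is a product over clusters. We attach to each junction its large disk, its four small disks, and the large disks of the four adjacent tight vertices. The statistics of each of these disks depend only on the type of the junction and on the states of its two wires. The statistics of any other wire disk depend only on its place in Eq.~(\ref{segment}), and on the level and state of its wire.

Labels of levels $l$ and $l'$ cross at $B^2q^{-l-l'}$ junctions. The type of these junctions is fixed by whether the labels are equal, parent and child, siblings, or none of these. For equal labels, half are of type (A) and half of type (B). These counts are invariant under \emph{every} automorphism $\pi$ of $\mathcal T$, although most automorphisms are not symmetries of the packing. Equation~(\ref{decomp}) then gives
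\begin{equation}
\Delta_{\pi\alpha,\pi\beta}=\Delta_{\alpha\beta}.
\end{equation}
The same counting shows that the leaves have equal weights, without using translations.

Any two pairs of leaves with the same branching level are related by an automorphism. Thus $\Delta_{\alpha\beta}=\Delta_j$, and Eq.~(\ref{dist}) shows that $\Delta_j$ decreases strictly with $j$ for large $M$. Among three leaves the two smallest branching levels are equal, so
\begin{equation}
\Delta_{\alpha\gamma}\leq\max(\Delta_{\alpha\beta},\Delta_{\beta\gamma}).
\end{equation}
Two uniformly chosen leaves first differ at level $j$ with probability $(q-1)q^{-j}$. This gives Eq.~(\ref{pdelta}), and completes the proof of Theorem~\ref{main}.

\subsection{A hierarchy with finite wall tension}

One might suspect that the ordering requires strictly forbidden domain walls. We now show that it sets in earlier.

\begin{theorem}
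\label{tension}
Take all thresholds equal to $s_*$, with $\eta$ small and $M$ large. Let $s_c$ be the exact value of $s$ at which head-on pairs at gates become forbidden, so that $s_c\to s_*$ as $\eta\to0$. There is $s'<s_c$ such that, for $s'<s<s_c$ and $N\to\infty$, equilibrium is an equal mixture of $q^n$ pure states. Their distances tend to exactly ultrametric values, with $n$ distinct levels, as $s\to s_c$.
\end{theorem}

We use the following form of Pirogov--Sinai theory~\cite{ps,borgs,bk}. Consider a planar finite-range model with finitely many states per site, and finitely many constant reference patterns with energies $e_\alpha$ per site. Suppose that each contour $Y$ has weight at most $e^{-(\kappa+\min e_\alpha)|Y|}$, with $\kappa$ large. Then there are free energies $f_\alpha=e_\alpha+o(1)$ such that the measure on a large torus is, up to exponentially small terms, the equal mixture of the phases with minimal $f_\alpha$. These phases have exponentially decaying correlations and are locally $o(1)$-close to their patterns. Here $o(1)$ refers to $\kappa\to\infty$.

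Fix $\eta$ and $M$, on which constants may now depend. Let $\varepsilon$ be the weight of a head-on pair at a gate. It is continuous in $s$, positive below $s_c$, and zero at $s_c$. We call a head-on or tail-to-tail pair on a wire a \emph{wall}. A closed wire has equally many walls of the two kinds. We may therefore multiply the weight of each head-on pair by $\varepsilon^{-1/2}$, and of each tail-to-tail pair by $\varepsilon^{1/2}$, without changing the measure. Every vertex containing a wall then has weight $O(\varepsilon^{1/2})$.

As sites we take square cells of side $2q^nn\ell$, which is a period of the packing and of its labels. The reference patterns are the locked arrow configurations, one for each node of $\mathcal T$. A cell is correct if the $3\times3$ block around it follows one pattern. Contours are the connected sets of incorrect cells.

In a block without walls each wire is uniform. All its rows and columns cross inside it, so the argument of Sec.~\ref{split} shows that it follows a pattern. A contour $Y$ thus contains at least $|Y|/9$ vertices with a wall, and its weight is at most $(C\varepsilon^{1/18})^{|Y|}$. The hypothesis above holds for small $\varepsilon$.

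By Eq.~(\ref{free}), each pattern that is not a leaf has an energy exceeding that of a leaf by a fixed amount. Only leaves can therefore appear in the mixture. The torus measure is invariant under the diagonal translation, so all leaves appear. As $\varepsilon\to0$ their local statistics converge to the locked ones at $s_c$, to which Sec.~\ref{exact} applies. This proves Theorem~\ref{tension}.

Since the same packing is a simple glass in $I_0$, it undergoes a transition at a density where no wire is locked.

\section{Results for random polydispersity}
\label{random}

We finally ask which results depend on the precise radii and on the symmetry of the sample.

\begin{theorem}
\label{disorder}
There is $\zeta>0$ such that, for small $\eta$ and large $M$, the following holds.

(a) Part (i) of Theorem~\ref{main} is unchanged by arbitrary perturbations of all $\rho_v$ and $\mu_e$ by at most $\zeta$.

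(b) If only the gates are perturbed, by independent identically distributed amounts bounded by $\zeta$, part (iv) still holds almost surely. The leaves have exactly equal weights in every sample.

(c) If instead the loose vertices are perturbed in this way, then in $I_n$ the leaves have weights
\begin{equation}
\Xi_\alpha\propto\exp\Bigl(\sum_{\gamma\preceq\alpha}X_\gamma\Bigr).
\label{grem}
\end{equation}
The sum runs over the labels on the path to $\alpha$. The $X_\gamma$ are independent and centred, with variance $2MN_J\Sigma^2q^{-|\gamma|}/n$, where $\Sigma^2$ is the variance of the entropy $h$ of one period.
\end{theorem}

Part (a) follows because Sec.~\ref{split} uses only inequalities that hold with a finite margin.

For (b), a locked gate lies between two identical edges. Whatever its radius, mirror symmetry gives it the same weight in both states of its wire, so the gates multiply all $\Xi_\alpha$ by a common factor. Their contributions to Eq.~(\ref{decomp}) are independent and bounded. By the law of large numbers they can be replaced by their means, and the counting of Sec.~\ref{exact} applies. The hierarchy therefore does not need any symmetry of the sample.

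For (c), each loose vertex changes only the entropy $h$ of its own period. Let $X_\gamma$ be the sum of $h$ minus its mean over all periods with label $\gamma$. Different labels involve different vertices, and the mean values add up to the same number along every path. This gives Eq.~(\ref{grem}). For small $\zeta$ every $h$ stays bounded below, so the leaves still dominate. This completes the proof.

For $\Sigma>0$ the $X_\gamma$ are asymptotically Gaussian, and Eq.~(\ref{grem}) is Derrida's generalised random energy model~\cite{derrida} on $\mathcal T$. When $N\Sigma^2\ll1$ the leaves have nearly equal weights. When $N\to\infty$ at fixed $\Sigma$, their free energies differ by amounts of order $\sqrt N$, and one leaf takes all the weight with probability tending to one. Equilibrium clones then see a single peak, although by (a) the whole tree of sub-basins is still present.

The sub-basins escape the Imry--Ma mechanism~\cite{imry,aw} because the hard cores forbid domains of one inside another. This protection is absent in the regime of Theorem~\ref{tension}, for which we make no claim in the presence of disorder.

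\section{Conclusion}
\label{conclusion}

We have shown that a two-dimensional system of hard disks can display a hierarchical landscape of any finite depth in the thermodynamic limit. Its basin splits through sharp transitions into states that differ extensively, and after the last transition their distances are exactly ultrametric. The nested organisation observed numerically in small samples~\cite{liao} can thus be a true equilibrium property in $d=2$. If the transition is avoided in a given hard disk glass, the reason must involve more than its dimension and the short range of its interactions.

The model also shows that the landscape and its equilibrium weights respond differently to disorder. Weak randomness can remove the hierarchy from the distribution of distances in a large sample while leaving every sub-basin intact. A featureless distribution does not, by itself, exclude a hierarchical landscape.

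Our results have clear limits. They concern designed packings with pinned disks, and the hierarchy is written into the pattern of radii. They are static, and say nothing about the time needed to equilibrate. The states have a finite correlation length, so they do not conflict with renormalisation group arguments against a marginal phase in low dimensions~\cite{urbani,yaida,vijay}. Whether a comparable phase can exist without pins, or in samples drawn from an equilibrium liquid, remains open.

\appendix

\section{Cages and connectivity of the basin}
\label{cages}

Suppose that all displacements are at most $1/20$. Then only the three types of pairs in Eqs.~(\ref{c1})--(\ref{c3}) can touch.

Let $\mathbf U$ be the displacement of a large disk. A pin in the direction $\mathbf n$ imposes $\sqrt2\,\mathbf U\cdot\mathbf n\leq|\mathbf U|^2+C\eta$. One of the four diagonal directions satisfies $\sqrt2\,\mathbf U\cdot\mathbf n\geq|\mathbf U|$, so $|\mathbf U|=O(\eta)$.

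Let $\mathbf V$ be the displacement of a small disk, with components $Y$ along its edge and $X$ across it. The two pins impose $|X|\leq|\mathbf V|^2+C\eta^2$, and the two large disks impose $|Y|\leq2|\mathbf V|^2+C\eta$. Hence $|\mathbf V|=O(\eta)$ and $X=O(\eta^2)$. For small $\eta$, no continuous path starting from the lattice positions can reach a displacement of $1/20$. The basin is therefore caged, uniformly in $N$.

Conversely, take any such caged configuration admissible at $s\geq-5$, and reduce the radii to $s_g=-6$. Every pair then has a gap of at least a constant times $\eta^2$. We return to the lattice positions in three steps.

First, bring each $X$ to zero. This increases the distance to the nearer pin, and changes the distances to large disks by only $O(\eta^3)$.

Second, bring each $Y$ to zero. The axis is free of pins because $s_g+\mu_e<0$. The disk recedes from the large disk to which it points, and cannot reach the other one.

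Third, replace each $\mathbf U$ by $t\mathbf U$, with $t$ decreasing from $1$ to $0$. The centred small disks are out of reach. For a pin at $\mathbf P$,
\begin{equation}
|t\mathbf U-\mathbf P|^2=t|\mathbf U-\mathbf P|^2+(1-t)\bigl(|\mathbf P|^2-t|\mathbf U|^2\bigr).
\end{equation}
Here $|\mathbf P|^2$ exceeds the squared contact distance by a term of order $\eta$, while $|\mathbf U|^2=O(\eta^2)$, so no overlap occurs. The configuration thus belongs to the basin.

\end{document}
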